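\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\check{\mathbb P}^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\PGL}{\operatorname{PGL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Linear orbits of smooth plane curves in two blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

How many projective images of a general plane quartic pass through eight
general points? Aluffi and Faber \cite{AF1} found that there are $14{,}280$.
In this note the number appears as
\[
4^8-24\cdot 4077+56\cdot 832 .
\]
The first term is the B\'ezout number, the second comes from the $24$ flexes,
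and the third from the curve itself. Each correction takes a few lines to
compute by hand.

The same is true for every smooth complex plane curve $C$ of degree $d\ge3$.
Let $O_C$ be its $\PGL(3)$-orbit in the space $\PP^N$ of curves of degree $d$.
The main theorem of \cite{AF1} gives the \emph{predegree} of $O_C$, which is
$\deg\overline{O_C}$ times the order of the stabilizer, in terms of $d$ and
the flexes of $C$. Write $m_q$ for the intersection multiplicity at $q\in C$
of $C$ with its tangent line, so that $q$ is a flex when $m_q>2$, and put
\[
\psi(m)=m^2\bigl(28d^2-24(m+1)d+6m^2+9m+6\bigr).
\]
We prove the theorem, with no restriction on the flexes, in the form
\[
\text{predegree of }O_C
=d^8-d^2\psi(2)-\sum_{q\in C}m_q\bigl(\psi(m_q)-\psi(2)\bigr).
\]

Here is the plan. As in \cite{AF1}, we regard the orbit map as a rational map
on the $\PP^8$ of $3\times3$ matrices. In \S2 a single Taylor expansion shows
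that its base ideal is, in suitable local coordinates, the monomial ideal
\[
(z_0,z_1,z_2)+(a,b)^2(t,a,b)^{m_q-2}.
\]
It follows that two blow-ups, with nonreduced centers, always resolve the map.
In \S3 we compute the two corrections. The first is that of a complete
intersection of type $(1,1,1,m_q,m_q,m_q)$ in $\PP^8$ for each flex. The
second is an intersection number on a hypersurface of bidegree $(2,2)$ in
$\PP^2\times\PP^5$. From intersection theory we need only the calculus of
divisors and two basic properties of Segre classes. The monomial equations
also give a short proof of the resolution theorem of \cite{AF1}. We include it
in \S2.4, although the degree computation does not use it. Theorems II and III
are numbered as in \cite{AF1}.

We know of two earlier proofs of the general formula. The one in \cite{AF1}
uses a tower of $\max m_q$ blow-ups. It locates each center by estimating
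contact with curve germs, and then determines its intersection ring and normal
bundle. The one in \cite{AF4} covers singular curves as well. It rests on the
classification of the components of a projective normal cone, with their
multiplicities \cite{AF5}, and on the degrees of the orbits of curves with
infinite stabilizer \cite{AF2,AF3}. For quartics, see also \cite{Zinger} and
the equivariant refinements in \cite{LPT}.

No result of these papers is used below, but several ideas are theirs. The
closest precedent is \cite[\S2]{AF2}, where the orbit map of a binomial curve
$x^n=y^mz^{n-m}$ is resolved first over the special points, which then behave
like ordinary ones, and afterwards along the curve. The `directed blow-ups'
introduced there desingularize blow-ups of ideals like the one in our \S2.2,
and our first correction agrees with \cite[Proposition 2.3]{AF2}. The family
of conics in \S2.3, its multiplicity $2$ and its degrees appear in
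\cite[Example 1.1]{AF4}. Deopurkar \cite{Deopurkar} resolves orbit maps for
$\operatorname{GL}(2)$ by weighted blow-ups read off from monomial data. What
we add are the local equations above, valid for every smooth curve, and the
resulting proof, which needs neither a tower of blow-ups nor a classification
of limits.

\section{Resolving the orbit map}

Let $F$ be an equation of $C$, and consider
\[
c:\PP^8\dashrightarrow\PP^N,\qquad \alpha\mapsto F\circ\alpha .
\]
The coefficients of the form $F\circ\alpha$ generate the base ideal $I$ of
$c$. They all vanish exactly when the image of $\alpha$ lies in $C$. Since $C$
contains no line, such a matrix has rank one, and is determined by its kernel
$\{\ell=0\}$ and its image $q\in C$. Thus the zero set of $I$ is
\[
B=\{(\ell,q)\}=\cP\times C,
\]
embedded in $\PP^8$ by the Segre map. Local computations will be made in
analytic coordinates. Both of our blow-ups are of the following kind.

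\begin{lemma}\label{charts}
Let $z_0,z_1,z_2,y_1,\dots,y_n$ be part of a coordinate system, and blow up
the ideal $K=(z_0,z_1,z_2)+(y_1,\dots,y_n)^m$.

{\rm(i)} At every point of the blow-up, the pull-back of $K$ is generated by
one of the $z_i$ or by one of the $y_j^m$.

{\rm(ii)} The chart on which $y_1^m$ generates is nonsingular. Coordinates on
it are obtained by replacing $z_i$ with $z_i/y_1^m$, and $y_j$ with $y_j/y_1$
for $j>1$.
\end{lemma}

\begin{proof}
(i) The pull-back is generated by some $z_i$ or by some monomial
$\mu=\prod y_j^{e_j}$ of degree $m$. In the latter case the regular functions
$y_j^m/\mu$ satisfy $\prod(y_j^m/\mu)^{e_j}=1$, so one of them is a unit.

(ii) We may work on affine space. The ring of the chart is obtained by
adjoining the quotients of the generators of $K$ by $y_1^m$. These include
$z_i/y_1^m$ and $y_j/y_1$, and the others are monomials in the $y_j/y_1$. So
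it is the polynomial ring in the stated coordinates.
\end{proof}

\subsection{Equations for the base scheme}
Fix $\alpha_0=(\ell_0,q)\in B$ and let $m=m_q$. Choose coordinates in the
source plane with $\ell_0=x_0$. Independently, choose coordinates $(1:x:y)$ in
the target plane in which $q$ is the origin and the tangent line is $y=0$. By
the implicit function theorem,
\[
F(1,x,y)=U(x,y)\,\bigl(y-f(x)\bigr)
\]
near the origin, where $U(0,0)\ne0$ and $f$ vanishes to order exactly $m$.

View the rows of a matrix as linear forms. After scaling, the three rows of a
matrix $\alpha$ near $\alpha_0$ can be written uniquely as
\[
\ell=x_0+\lambda_1x_1+\lambda_2x_2,\qquad
t\ell+ax_1+bx_2,\qquad s_0\ell+s_1x_1+s_2x_2 .
\]
Set
\[
z_0=s_0-f(t),\qquad z_1=s_1-af'(t),\qquad z_2=s_2-bf'(t).
\]
Then $\lambda_1,\lambda_2,t,a,b,z_0,z_1,z_2$ are coordinates on $\PP^8$
centered at $\alpha_0$. We abbreviate the ideal $(z_0,z_1,z_2)$ to $(z)$.

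With $u=x_1/\ell$ and $v=x_2/\ell$ we have $F\circ\alpha=\ell^d\,G(u,v)$,
where
\[
G(u,v)=F(1,\;t+au+bv,\;s_0+s_1u+s_2v).
\]
Expanding $f$ about $t$ gives
\begin{equation}\label{taylor}
G=\widehat U\cdot\Bigl(z_0+z_1u+z_2v
-\sum_{j\ge2}\frac{f^{(j)}(t)}{j!}\,(au+bv)^j\Bigr),
\end{equation}
where $\widehat U=U(t+au+bv,\,s_0+s_1u+s_2v)$. This is an identity in
$R[[u,v]]$, with $R$ the local ring at $\alpha_0$, and $\widehat U$ is a unit
of that ring.

\begin{proposition}\label{normalform}
Near $\alpha_0$ we have $I=(z)+(a,b)^2(t,a,b)^{m-2}$.
\end{proposition}

\begin{proof}
The forms $\ell^{d-i-j}x_1^ix_2^j$ are a basis of the forms of degree $d$ for
all values of $\lambda_1,\lambda_2$. Hence $I$ is generated by the
coefficients of $G$. Multiplying a power series by a unit does not change the
ideal of its coefficients, so we may drop $\widehat U$ from \eqref{taylor}.
The coefficients of $(au+bv)^j$ generate $(a,b)^j$, and therefore
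\[
I=(z)+\sum_{j\ge2}f^{(j)}(t)\,(a,b)^j .
\]
For $j\le m$ the function $f^{(j)}(t)$ is $t^{m-j}$ times a unit. In
particular the term $j=m$ is $(a,b)^m$, which contains all later terms. What
remains is $\sum_{j=2}^m t^{m-j}(a,b)^j=(a,b)^2(t,a,b)^{m-2}$.
\end{proof}

In particular $B$ is given by $z_0=z_1=z_2=a=b=0$, and
$\lambda_1,\lambda_2,t$ are coordinates on it.

\subsection{The blow-up over the flexes}
For a flex $q$, let $\Pi_q=\cP\times\{q\}$ be the plane of matrices with image
$q$, and let $\Lambda_q\cong\PP^5$ be the space of matrices with image in the
tangent line at $q$. Put
\[
J_q=I_{\Lambda_q}+I_{\Pi_q}^{\,m_q}.
\]
These ideals are supported on the finitely many disjoint planes $\Pi_q$. Let
$X_1\to\PP^8$ be the blow-up of their product, and $E_1$ the exceptional
Cartier divisor. The variety $X_1$ is singular, but only away from the points
where we shall need coordinates.

\begin{proposition}\label{first}
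We have $I\cdot\OO_{X_1}=\OO(-E_1)\cdot I_1$ for an ideal $I_1$ with the
following properties.

{\rm(i)} The reduced zero set $B_1$ of $I_1$ maps isomorphically onto
$B=\cP\times C$, and $E_1$ restricts to it as
$\sum_{q\ \mathrm{flex}}m_q\,(\cP\times\{q\})$.

{\rm(ii)} At the point $\beta\in B_1$ over $\alpha_0$ the variety $X_1$ is
nonsingular, with coordinates $\lambda_1,\lambda_2,t,a',b',z_0',z_1',z_2'$ in
which
\[
I_1=(z')+(a',b')^2 .
\]

{\rm(iii)} Let $\mathfrak m$ be the maximal ideal at $\beta$. For a suitable
local equation $\varepsilon$ of $E_1$ and a constant $\gamma\ne0$,
\[
G/\varepsilon\equiv z_0'+z_1'u+z_2'v-\gamma\,(a'u+b'v)^2
\pmod{\mathfrak m I_1},
\]
coefficient by coefficient.
\end{proposition}

\begin{proof}
All assertions can be checked over a neighborhood of $\alpha_0$. If $q$ is not
a flex, nothing is blown up there. Keep the old coordinates, take
$\varepsilon=U(0,0)$, and use Proposition~\ref{normalform} and \eqref{taylor}
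with $m=2$.

Let $q$ be a flex. Since $f(t)$, $af'(t)$ and $bf'(t)$ lie in $(t,a,b)^m$,
\[
J_q=(s_0,s_1,s_2)+(t,a,b)^m=(z)+(t,a,b)^m .
\]
Thus $I\subset J_q$, which gives the factorization. By Lemma~\ref{charts}(i)
the blow-up is covered by the charts of $z_0,z_1,z_2,a^m,b^m$ and $t^m$. The
first five functions belong to $I$, so $I_1$ is the unit ideal on their
charts. The last chart is nonsingular, with
\[
a=ta',\qquad b=tb',\qquad z_i=t^mz_i' .
\]
On it $E_1$ has equation $t^m$, and Proposition~\ref{normalform} becomes
\[
I\cdot\OO_{X_1}=t^m\bigl((z')+(a',b')^2\bigr).
\]
This proves (ii). It also proves (i), because $\lambda_1,\lambda_2,t$ are
coordinates on both $B_1$ and $B$.

For (iii) take $\varepsilon=U(0,0)\,t^m$. By \eqref{taylor},
\[
\frac G\varepsilon=\frac{\widehat U}{U(0,0)}\Bigl(z_0'+z_1'u+z_2'v
-\sum_{j\ge2}\frac{t^{j-m}f^{(j)}(t)}{j!}\,(a'u+b'v)^j\Bigr).
\]
The first factor is $1$ modulo $\mathfrak m$. Each $t^{j-m}f^{(j)}(t)$ is
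holomorphic, and for $j=2$ it does not vanish at $t=0$. The terms with $j\ge3$
have coefficients in $(a',b')^3\subset\mathfrak m I_1$.
\end{proof}

So on $X_1$ the base scheme looks the same over a flex of any order as over an
ordinary point.

\subsection{The blow-up along the curve}
Let $X_2\to X_1$ be the blow-up of $I_1$, with exceptional divisor $E_2$.
Write $H$ for the hyperplane class of $\PP^8$; pull-backs are left implicit.
On $X_1$ the map $c$ is given by sections of $\OO(dH-E_1)$ whose base ideal is
$I_1$. Hence $X_2$ is the closure of its graph in $X_1\times\PP^N$. The second
projection is a morphism from $X_2$ onto $\overline{O_C}$, and it pulls the
hyperplane class back to
\begin{equation}\label{classes}
P=D-E_2,\qquad\text{where } D=dH-E_1 .
\end{equation}

To describe $E_2$, let $\PP^5$ be the space of conics, and set
\[
Y=\{(\ell,Q)\in\cP\times\PP^5:\ Q|_{\ell=0}\text{ is a square, possibly }0\}.
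\]
The fibers of $Y$ over $\cP$ are quadrics of rank $3$, so $Y$ is irreducible
of dimension $6$. The map $(\ell,Q,q)\mapsto((\ell,q),\ell^{d-2}Q)$ embeds
$Y\times C$ in $B_1\times\PP^N$.

\begin{proposition}\label{second}
As cycles on $X_1\times\PP^N$, we have $[E_2]=2\,[Y\times C]$.
\end{proposition}

\begin{proof}
Use the coordinates of Proposition~\ref{first} at $\beta$, and drop the
primes. Over a neighborhood of $\beta$, the blow-up $X_2$ is also the closure
of the graph of
\[
(T_0:\dots:T_5)=(z_0:z_1:z_2:a^2:ab:b^2).
\]
Its fiber over $\beta$ lies in the quadric $T_3T_5=T_4^2$. Every point of this
quadric has the form
$(\bar z_0:\bar z_1:\bar z_2:\bar a^2:\bar a\bar b:\bar b^2)$, and is the
limit as $\tau\to0$ along the arc $z_i=\tau^2\bar z_i$, $a=\tau\bar a$,
$b=\tau\bar b$, $\lambda_1=\lambda_2=t=0$. So the fiber is the whole quadric.
By Proposition~\ref{first}(iii), the image of this point in $\PP^N$ is the
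nonzero form
\[
x_0^{d-2}\bigl(x_0(\bar z_0x_0+\bar z_1x_1+\bar z_2x_2)
-\gamma\,(\bar ax_1+\bar bx_2)^2\bigr).
\]
These are exactly the forms $\ell_0^{d-2}Q$ with $(\ell_0,Q)\in Y$. As $\beta$
was arbitrary, the support of $E_2$ is the irreducible variety $Y\times C$.
Finally, by Lemma~\ref{charts}(ii) the chart of $a^2$ is nonsingular and $a$
is a coordinate on it. There $E_2$ has equation $a^2$, so its multiplicity
is~$2$.
\end{proof}

\subsection{A nonsingular resolution}
The variety $X_2$ is all that \S3 requires. The nonsingular resolution of
\cite{AF1} can also be read off from Proposition~\ref{normalform}.

\begin{thmII}
Starting from $\PP^8$, repeatedly blow up the reduced indeterminacy locus of
the map induced by $c$. All centers are nonsingular and disjoint from
$\PGL(3)$, and the map becomes a morphism after exactly $\max_q m_q$ steps.
\end{thmII}

\begin{proof}
All centers lie over $B$, so we work over a neighborhood of $\alpha_0$.
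Suppose that in some chart the base ideal is $(z)+\mathfrak nK$, where
$\mathfrak n$ is generated by some of the five other coordinates, $K$ is a
monomial ideal in those five, and $\mathfrak nK$ has radical $\mathfrak n$.
The center is then nonsingular, with ideal $(z)+\mathfrak n$. Blow it up. On
the chart of a $z_i$ the base ideal becomes principal, so the map is regular.
On the chart of a coordinate $e\in\mathfrak n$ it becomes
$e\cdot((z/e)+K)$. Removing the factor $e$ and renaming $z/e$ as $z$, we get
the new base ideal $(z)+K$. Applied to Proposition~\ref{normalform}, this rule
gives
\[
\begin{array}{c|l|l}
\text{steps done}&\text{base ideal}&\mathfrak n\\ \hline
0&(z)+(a,b)^2(t,a,b)^{m-2}&(a,b)\\
1&(z)+e\,(t,e)^{m-2}&(e)\\
2&(z)+(t,e)^{m-2}&(t,e),\ \text{if }m>2\\
3\le j\le m&(z)+(g^{m-j})&(g),\ \text{if }m>j
\end{array}
\]
where $e$ is $a$ or $b$, and $g$ is $t$ or $e$, according to the chart. The
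base ideal first becomes the unit ideal after $m$ steps.
\end{proof}

\section{The degree computation}

\begin{definition}
The \emph{predegree} of $O_C$ is the intersection number $P^8$ on $X_2$.
\end{definition}

By the projection formula, any other resolution of $c$ gives the same number.
So this is the predegree of \cite{AF1}.

\begin{lemma}
The stabilizer of $C$ in $\PGL(3)$ is finite, and $P^8$ is its order times
$\deg\overline{O_C}$.
\end{lemma}

\begin{proof}
A tangent vector to the stabilizer is given by linear forms $L_i$ with
$\sum L_i\,\partial_iF=\kappa F$ for a constant $\kappa$. By Euler's relation,
$\sum(L_i-\kappa x_i/d)\,\partial_iF=0$. Since $C$ is smooth, the partials are
a regular sequence of forms of degree $d-1\ge2$, and have no linear syzygy.
Hence $L_i=\kappa x_i/d$, which is the zero tangent vector of $\PGL(3)$. This
proves finiteness. The fibers of $\PGL(3)\to O_C$ are cosets of the
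stabilizer, so its order is the degree of $X_2\to\overline{O_C}$.
\end{proof}

We shall pass from $(dH)^8=d^8$ to $D^8$, and then to $P^8$. The first step
uses a standard formula.

\begin{proposition}\label{excess}
Let $\pi:X'\to X$ be a birational morphism of projective varieties of
dimension $n$. Let $Z\subset X$ be a regularly embedded subscheme with normal
bundle $\mathcal N$, such that the scheme $E=\pi^{-1}(Z)$ is a Cartier
divisor. Then for every Cartier divisor $L$ on $X$,
\[
(\pi^*L-E)^n=L^n-\int\frac{(1+L)^n}{c(\mathcal N)}\cap[Z].
\]
\end{proposition}

\begin{proof}
By \cite[Proposition 4.1(a)]{Fulton}, the Segre classes of $Z$ and $E$ are
$s(Z,X)=c(\mathcal N)^{-1}\cap[Z]$ and $s(E,X')=\sum_{i\ge1}(-1)^{i-1}E^i$. By
birational invariance \cite[Proposition 4.2(a)]{Fulton}, the second pushes
forward to the first. Now expand $(\pi^*L-E)^n$ by the binomial theorem.
\end{proof}

In what follows $k$ denotes the hyperplane class of $\cP$.

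\subsection{The contribution of the flexes}

\begin{lemma}\label{flexterm}
$\displaystyle D^8=d^8-\sum_{q\ \mathrm{flex}}m_q\,\psi(m_q)$.
\end{lemma}

\begin{proof}
Let $q$ be a flex and $m=m_q$. In the target coordinates of \S2.1, the space
$\Lambda_q$ is defined by the vanishing of the last row of
$\alpha=(\alpha_{ij})$, and $\Pi_q$ by that of the last two rows. Consider the
complete intersection
\[
Z_q:\qquad \alpha_{20}=\alpha_{21}=\alpha_{22}
=\alpha_{10}^m=\alpha_{11}^m=\alpha_{12}^m=0 .
\]
Its cycle is $m^3[\Pi_q]$, and its normal bundle is
$\OO(1)^{\oplus3}\oplus\OO(m)^{\oplus3}$. By Lemma~\ref{charts}(i), its ideal
has the same pull-back to $X_1$ as $J_q$. So Proposition~\ref{excess} applies
to the disjoint union of the $Z_q$, with $E=E_1$ and $L=dH$. The term
belonging to $q$ is
\[
m^3\int_{\cP}\frac{(1+dk)^8}{(1+k)^3(1+mk)^3}.
\]
The numerator is $1+8dk+28d^2k^2$, and the inverse of the denominator is
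$1-3(m+1)k+(6m^2+9m+6)k^2$. Taking the coefficient of $k^2$ in their product,
we get
\[
m^3\bigl(28d^2-24(m+1)d+6m^2+9m+6\bigr)=m\,\psi(m).\qedhere
\]
\end{proof}

\subsection{The contribution of the curve}

\begin{lemma}\label{curveterm}
$\displaystyle D^8-P^8=\Bigl(d^2-\sum_{q\ \mathrm{flex}}m_q\Bigr)\psi(2)$.
\end{lemma}

\begin{proof}
By \eqref{classes} and Proposition~\ref{second},
\[
D^8-P^8=E_2\cdot\sum_{i=0}^7D^iP^{7-i}
=2\int_{Y\times C}\ \sum_{i=0}^7D^iP^{7-i}.
\]
Let $\zeta$ be the hyperplane class of $\PP^5$. Since $Y\times C$ maps to
$\PP^N$ by $\ell^{d-2}Q$, the class $P$ restricts to $(d-2)k+\zeta$. The class
$H$ restricts to $k$ plus the class of a line section of $C$. By
Proposition~\ref{first}(i), therefore, $D$ restricts to $dk+\eta$, where
$\eta$ is a divisor class on $C$ of degree
\[
\delta=d^2-\sum_{q\ \mathrm{flex}}m_q .
\]
Both $k$ and $P$ come from $Y$, so only the terms linear in $\eta$ contribute.
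As $k^3=0$, this leaves
\[
D^8-P^8=2\delta\int_Y\bigl(P^6+2d\,kP^5+3d^2k^2P^4\bigr).
\]

The hypersurface $Y\subset\cP\times\PP^5$ has the equation
$\ell\,\operatorname{adj}(Q)\,\ell^{\,T}=0$. Indeed this condition is
invariant under changes of coordinates, and for $\ell=x_0$ it is the vanishing
of the irreducible discriminant $Q_{11}Q_{22}-Q_{12}^2$. Thus
$[Y]=2k+2\zeta$, and $\int k^2\zeta^5=1$ gives
\[
\int_YP^6=30(d-2)^2+12(d-2),\qquad
\int_YkP^5=10(d-2)+2,\qquad \int_Yk^2P^4=2 .
\]
Hence $D^8-P^8=2\delta\,(56d^2-144d+96)=\delta\,\psi(2)$.
\end{proof}

\begin{remark}
The two computations check each other. Nothing prevents us from treating an
ordinary point of $C$ as a flex with $m=2$ in \S2.2. This lowers $D^8$ by
$2\psi(2)$ and $\delta$ by $2$, and cannot change $P^8$. So the coefficient of
$\delta$ had to be $\psi(2)$.
\end{remark}

\subsection{The formula for the predegree}
Let $r_q=m_q-2$ be the order of $q$ as a flex, and put
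$f_C^{(i)}=\sum_{q\in C}r_q^{\,i}$. The expressions (a) and (b) below are
those of \cite{AF1}.

\begin{thmIII}
For every smooth plane curve $C$ of degree $d\ge3$, the predegree of $O_C$
equals
\begin{equation}\label{main}
d^8-d^2\psi(2)-\sum_{q\in C}m_q\bigl(\psi(m_q)-\psi(2)\bigr).
\end{equation}
Equivalently, it equals
\begin{multline}
d(d-2)(d^6+2d^5+4d^4+8d^3-1356d^2+5280d-5319)\\
-\sum_{q\in C}r_q(r_q-1)\bigl(6r_q^3+(75-24d)r_q^2+(28d^2-240d+393)r_q\\
+196d^2-960d+1125\bigr),\tag{a}
\end{multline}
and also
\begin{multline}
d^8-8d(98d^3-492d^2+843d-486)-(168d^2-720d+732)f_C^{(2)}\\
-(28d^2-216d+318)f_C^{(3)}-(69-24d)f_C^{(4)}-6f_C^{(5)}.\tag{b}
\end{multline}
\end{thmIII}

\begin{proof}
Subtracting Lemma~\ref{curveterm} from Lemma~\ref{flexterm} gives
\eqref{main}, since points with $m_q=2$ add nothing to the sum.

It remains to expand. We have $\psi(2)=112d^2-288d+192$, and the summand in
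\eqref{main} is $w(r_q)$, where
\begin{multline*}
w(r)=(224d^2-768d+648)\,r+(168d^2-720d+732)\,r^2\\
+(28d^2-216d+318)\,r^3+(69-24d)\,r^4+6r^5 .
\end{multline*}
The Hessian meets $C$ at $q$ with multiplicity $r_q$, which gives the
classical count $\sum r_q=3d(d-2)$. Now (b) follows from
\[
d^2\psi(2)+3d(d-2)(224d^2-768d+648)=8d(98d^3-492d^2+843d-486).
\]
For (a), rewrite \eqref{main} as
\[
\bigl(d^8-d^2\psi(2)-3d(d-2)\,w(1)\bigr)
-\sum_{q\in C}\bigl(w(r_q)-r_q\,w(1)\bigr).
\]
Since $w(1)=420d^2-1728d+1773$, the first bracket is the first line of (a).
The identity $r^i-r=r(r-1)(1+r+\dots+r^{i-2})$ turns the sum into the one
in~(a).
\end{proof}

\begin{corollary}
When $m_q\le3$ for all $q\in C$, the predegree of $O_C$ is
\[
d^8-1372d^4+7992d^3-15879d^2+10638d .
\]
\end{corollary}

\subsection{Examples}
For $d=3$ we have $\psi(2)=336$ and $\psi(3)=459$. A smooth cubic has nine
flexes, all with $m_q=3$, so its predegree is
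$3^8-9\cdot336-27\cdot123=216$.

For $d=4$ we have $\psi(2)=832$, $\psi(3)=1359$ and $\psi(4)=1696$. If there
are $24$ simple flexes, each contributes $3\psi(3)=4077$ in
Lemma~\ref{flexterm}, and $\delta=16-72=-56$. This is the computation of
$14{,}280$ displayed in \S1. A hyperflex takes the place of two simple flexes,
and lowers the predegree by $4\cdot864-6\cdot527=294$.

The Fermat curve of degree $d$ has $3d$ flexes, each with $m_q=d$, and
$\psi(d)=d^2(10d^2-15d+6)$. Its predegree is
\[
d^8+2d^2\psi(2)-3d^2\psi(d)=d^2(d-2)(d^5+2d^4-26d^3-7d^2+192d-192).
\]
All these values agree with \cite[\S3.6]{AF1}.

\end{document}
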